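# Giant Gravitons with Strings Attached, at Full Back Reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the one-loop Hamiltonian for strings in the $SU(2)$ sector of ${\cal N}=4$ super Yang-Mills theory when the number of giant gravitons may be of order $N$, so that they deform the fermion droplet. For all operators with a fixed number of $Y$ fields, $O(N)$ columns and a limiting droplet, the dilatation operator converges to a sum of decoupled open and closed chains. The Cuntz oscillator is replaced by the hyponormal operator whose principal function is the droplet. The string endpoints carry commuting normal operators that obey the Gauss law. We obtain the Chan-Paton factors of probe giants in the presence of any finite collection of heavy stacks, and we recover the dual metric on a droplet of any shape. We also compute the ground state energy of a stretched string exactly, for every length. For long strings it measures the shortest path between the giants that stays inside the droplet.

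## 1. Introduction and Summary

Giant gravitons [2] are D3-branes dual to determinants and Schur polynomials of a complex scalar $Z$ [3]. Open strings are attached by inserting words in $Z$ and a second scalar $Y$ [4]. At one loop such a word behaves as a chain of Cuntz oscillators with sources at its ends [5,6]. Bekker, de Mello Koch and Stephanou [1] treated several strings on several giants. They computed the boundary interactions of two strings on two and three nearly coincident giants, and identified Chan-Paton factors in an expansion in the inverse separation.

The case of finitely many giants has since been developed much further. Strings consisting of a single letter lead to decoupled oscillators [7]. Collective coordinates for the giants [8] give a chain with complex numbers at its ends, whose ground state is known [9]. Fermionic integrals simplify the construction of the operators [10]. In these studies the background is AdS$_5\times$S$^5$.

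When the number of giants is of order $N$, the background is a Lin-Lunin-Maldacena (LLM) geometry, specified by a droplet in the plane [11]. The closest earlier work on this regime is that of Vázquez [12]. For a closed string on a background $e^{N\,{\rm Tr}f(Z)}$, with $f'$ a power series, he obtained the periodic form of (1.4) below and the commutator in (1.2). His oscillator is found by solving recursion relations for each $f$. He identified the norm of its coherent states with the Kähler potential of the metric, and checked this for an ellipse and a slightly deformed disc. Concentric droplets were treated in [13,14]. Classical open strings in general LLM geometries were constructed in [15]. We know of no gauge theory derivation of the Hamiltonian for open strings on a general droplet.

In this article we give that derivation, for any number of open and closed strings. We make no ansatz for the operators and drop no contractions by hand. The rest of this section fixes notation and states the results.

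The gauge group is $U(N)$. An operator is an invariant polynomial $O(Z,Y)$, with norm given by the normalized Gaussian weight $e^{-N{\rm Tr}(Z^*Z+Y^*Y)}$. The adjoint of $Z_{ji}$ is $\check Z_{ij}=N^{-1}\partial/\partial Z_{ji}$. The one-loop dilatation operator, exact in $N$, is [16]
$$D=\lambda N\,{\rm Tr}\big([Z,Y][\check Y,\check Z]\big),\qquad \lambda=\frac{g_{YM}^2N}{8\pi^2}.\tag{1.1}$$
Polynomials in the entries of $Z$ decompose under $U(N)\times U(N)$ as $\oplus_R V_R\otimes V_R^*$, with $R$ a Young diagram. We consider sequences of operators, one for each $N$, with three properties.

1. The number $n$ of $Y$ fields is fixed.
2. Only diagrams with at most $\kappa N+o(N)$ columns occur, for some fixed $\kappa$.
3. Under the probability measure proportional to $|O|^2$ times the Gaussian weight, the eigenvalue distribution of $Z$ converges in probability to $g(z)\,d^2z/\pi$.

Here $g$ has compact essential support $\Omega$, with $0\le g\le1$ and $\int g=\pi$. We call $g$ the droplet. It need not be connected, symmetric or two-valued.

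We will use the following theorem of Pincus, Carey and Pincus, and Helton and Howe [17]; see [18] for textbook accounts. For each such $g$ there is a bounded operator $T=T_g$ on a Hilbert space $\mathfrak h_g$, with a unit vector $|0\rangle$ that is cyclic for $T$ and $T^\dagger$ together, such that
$$[T^\dagger,T]=|0\rangle\langle0|,\qquad 1+\langle0|(T^\dagger-\bar w)^{-1}(T-z)^{-1}|0\rangle=\exp\int\frac{g(\zeta)\,d^2\zeta}{\pi(\zeta-z)(\bar\zeta-\bar w)}\tag{1.2}$$
for large $z,w$. (The second formula is usually quoted for its reciprocal.) This *hyponormal* operator is unique up to unitary equivalence, and $g$ is called its principal function. Its spectrum is $\Omega$, and for polynomials $F,G$ in $T,T^\dagger$,
$${\rm Tr}[F,G]=\frac1\pi\int(\bar\partial F\,\partial G-\partial F\,\bar\partial G)\,g\,d^2\zeta .\tag{1.3}$$
For the unit disc, $T$ is the Cuntz creation operator $a^\dagger$.

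**Result 1 (the Hamiltonian).** At large $N$, every sequence with properties 1–3 decomposes into sectors that $D$ preserves. In each sector the $Y$s form open and closed chains, and $D$ is a sum of commuting terms, one for each chain. A chain with $L$ letters $Y$ contributes
$$H=\lambda\sum_{l=0}^{L-1}(T_l-T_{l+1})(T_l-T_{l+1})^\dagger .\tag{1.4}$$
On a closed chain the $T_l$ are independent copies of $T_g$, with $T_L=T_0$. On an open chain $T_1,\dots,T_{L-1}$ are copies of $T_g$, while $T_0=\xi$ and $T_L=\xi'$. The endpoint operators of all strings are commuting normal operators, and they obey the Gauss law. The precise statement is (2.8)–(2.9).

**Result 2 (Chan-Paton factors).** Take finitely many stacks of sphere giants, each of multiplicity proportional to $N$, at arbitrary positions. Add $p$ probe giants at interior points $x_1,\dots,x_p$ of the resulting droplet, coinciding in groups of sizes $p_1,p_2,\dots$, and attach $k$ strings to them. The endpoint states are the singlets of $U(p_1)\times U(p_2)\times\cdots$ in $(\mathbb C^p\otimes\bar{\mathbb C}^p)^{\otimes k}$. Each endpoint operator is ${\rm diag}(x_1,\dots,x_p)$ acting on its own index.

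**Result 3 (stretched strings).** For every droplet, every $L$ and all endpoint values $\xi,\xi'\in\mathbb C$, the bottom of the spectrum of (1.4) is
$$E_L=\lambda\min_{z_1,\dots,z_{L-1}\in\Omega}\ \sum_{l=0}^{L-1}|z_l-z_{l+1}|^2,\qquad z_0=\xi,\quad z_L=\xi'.\tag{1.5}$$
If $\xi,\xi'\in\Omega$, then $LE_L\to\lambda\,d_\Omega(\xi,\xi')^2$ as $L\to\infty$, where $d_\Omega$ is the length of the shortest path inside $\Omega$.

Result 1 is derived in section 2. In section 3 we derive Results 2 and 3, extract the metric, and recover the Hamiltonian of [1]. Section 4 contains our conclusions.

## 2. Cuntz Chain Hamiltonian

We first rewrite $D$ in terms of operators that move a single $Z$. The chains then follow from the algebra of these operators.

### 2.1 Hopping Operators

Write $O={\rm Tr}(\Phi\,Y^{\otimes n})$. Here $\Phi(Z)$ is a polynomial with values in ${\rm End}((\mathbb C^N)^{\otimes n})$, and it is covariant:
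$$\Phi(uZu^{-1})=u^{\otimes n}\,\Phi(Z)\,(u^{-1})^{\otimes n}.$$
Let ${\cal H}_n$ be the space of covariant tensors, with $\|\Phi\|^2$ the Gaussian average of $|\Phi(Z)|^2={\rm Tr}\,\Phi^*\Phi$. Operators correspond to tensors that are symmetric under permutations of the $n$ factors, and for these $\|O\|^2=n!N^{-n}\|\Phi\|^2$. We impose this symmetry at the end. Properties 2 and 3 make sense for any tensor, with $|\Phi|^2$ in place of $|O|^2$.

The tensor has $n$ row indices $s$ and $n$ column indices $\bar s$, which we call *legs* and denote by $\alpha,\beta,\dots$. Let $Z_s$ and $Z_{\bar s}$ multiply the $s$th factor by $Z$ from the left and from the right. Their adjoints do the same with $\check Z$. Since $\check Y_{ij}{\rm Tr}(XY)=X_{ij}/N$ and ${\rm Tr}([Z,Y]X)={\rm Tr}((XZ-ZX)Y)$, equation (1.1) becomes
$$D=\lambda\sum_{s=1}^n(Z_s-Z_{\bar s})(Z_s-Z_{\bar s})^\dagger .\tag{2.1}$$

For a row leg and a column leg, let $e_{\alpha\beta}=e_{\beta\alpha}$ be the orthogonal projector onto tensors proportional to a Kronecker delta in these two indices. For two legs of the same type, let $P_{\alpha\beta}$ exchange them. Both operators are zero by definition in the other case. They commute with all operators on other legs. Appendix A gives the exact relations
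$$[Z_\alpha,Z_\beta]=0,\qquad [Z_\alpha^\dagger,Z_\beta]=e_{\alpha\beta}+\frac{P_{\alpha\beta}}N\quad(\alpha\ne\beta),\qquad [Z_\alpha^\dagger,Z_\alpha]=\sum_{\beta\neq\alpha}\Big(e_{\alpha\beta}-\frac{P_{\alpha\beta}}N\Big),\tag{2.2}$$
$$Z_\alpha e_{\alpha\beta}=Z_\beta e_{\alpha\beta},\qquad Z_\alpha^\dagger e_{\alpha\beta}=Z_\beta^\dagger e_{\alpha\beta},\qquad \|e_{\alpha\beta}e_{\alpha\gamma}\|\le\frac1N\quad(\beta\ne\gamma),\tag{2.3}$$
$$\sum_sZ_s^m=\sum_sZ_{\bar s}^m\qquad(m\ge1).\tag{2.4}$$
If $\Phi$ has at most $q$ columns, then $Z_\alpha\Phi$ and $Z_\alpha^\dagger\Phi$ have at most $q+1$, and
$$\|Z_\alpha\Phi\|^2,\ \|Z_\alpha^\dagger\Phi\|^2\ \le\ (1+q/N)\,\|\Phi\|^2 .\tag{2.5}$$

### 2.2 Sites and Endpoints

To treat all sequences at once, fix a rule that assigns a limit to every bounded numerical sequence, namely the limit along a free ultrafilter. A limit that is the same for every such rule is an ordinary limit. Bounded sequences of tensors with property 2 then have the inner product $\lim\langle\Phi'_N,\Phi_N\rangle$. Dividing by null vectors and completing gives a Hilbert space ${\cal H}_n^\infty$.

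By (2.5), the $Z_\alpha$, $Z_\alpha^\dagger$ and $e_{\alpha\beta}$ are bounded operators on ${\cal H}_n^\infty$. Call the algebra they generate ${\cal A}$. They obey (2.2)–(2.4) with $1/N$ set to zero.

The main step is to show that a leg cannot change its partner:
$$e_{\alpha\beta}\,\omega\,e_{\alpha\gamma}=0\qquad\text{for all }\omega\in{\cal A}\text{ and }\beta\neq\gamma .\tag{2.6}$$
We use induction on the length of the word $\omega$, for all choices of legs together. There are three cases.

* Suppose $\omega$ contains a projector that touches $\alpha$, $\beta$ or $\gamma$. It shares exactly one leg with at least one of the two outer projectors. The word between these two is shorter, so the product vanishes.
* Suppose there is no such projector, but $\omega$ contains a letter $X=Z$ or $Z^\dagger$ on one of these legs. By (2.2), moving this letter through $\omega$ produces only shorter words. A letter $X_\beta$ can be moved out past $e_{\alpha\gamma}$, and a letter $X_\gamma$ past $e_{\alpha\beta}$. A letter $X_\alpha$ can be moved to the right end, where (2.3) turns it into $X_\gamma$. In each case a shorter word remains.
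* Otherwise $\omega$ commutes with $e_{\alpha\beta}$, and $e_{\alpha\beta}e_{\alpha\gamma}=0$.

Let $\Pi_{\alpha\beta}$ project onto the closed span of ${\cal A}\,e_{\alpha\beta}{\cal H}_n^\infty$. This subspace is preserved by ${\cal A}$ and by every operator that commutes with ${\cal A}$. The $\Pi$s therefore commute with ${\cal A}$ and with each other. By (2.6), $\Pi_{\alpha\beta}\Pi_{\alpha\gamma}=0$. Their joint eigenspaces ${\cal H}_M$ are thus labelled by partial matchings $M$ of row legs with column legs. We call a matched pair a *site* and an unmatched leg an *endpoint*.

On ${\cal H}_M$ we have $e_{\alpha\beta}=0$ unless $(\alpha\beta)$ is a site. For a site $\ell=(\alpha\beta)$, relations (2.2) and (2.3) show that $Z_\alpha-Z_\beta$ commutes with all generators and annihilates $e_\ell{\cal H}_M$. Since $\Pi_\ell=1$, it vanishes. Hence
$$Z_\alpha=Z_\beta\equiv T_\ell,\qquad [T_\ell^\dagger,T_\ell]=e_\ell,\tag{2.7}$$
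and operators on different sites commute. For an endpoint $\alpha$, (2.2) shows that $\xi_\alpha\equiv Z_\alpha$ commutes with every generator, including its own adjoint.

### 2.3 The Oscillator on a Site

For a word $\omega$ in two letters, let ${\rm tr}\,\omega=N^{-1}{\rm Tr}\,\omega(Z,\check Z)$ act on each entry of $\Phi$. Let $J\Phi=\Phi\otimes\mathbf 1/\sqrt N$. This isometry adds two legs $0,\bar0$ and intertwines all operators on the old legs. Directly from the definitions, for any row leg $\alpha$,
$${\rm tr}\,\omega=J^\dagger\,\omega(Z_0,Z_0^\dagger)\,J,\qquad e_{\alpha\beta}\,\omega(Z_\alpha,Z_\alpha^\dagger)\,e_{\alpha\beta}=({\rm tr}\,\omega)\,e_{\alpha\beta}.$$
The range of $J$ lies in sectors where $(0\bar0)$ is a site. There $Z_0$ and $Z_0^\dagger$ commute with the operators on the old legs. It follows that ${\rm tr}\,\omega$ commutes with ${\cal A}$, so that the subspace
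$${\cal H}_n^g=\big\{\Phi\in{\cal H}_n^\infty:\ {\rm tr}(\check Z^bZ^a)\,\Phi=\langle0|T_g^{\dagger b}T_g^a|0\rangle\,\Phi\ \text{ for all }a,b\ge0\big\}$$
is invariant under ${\cal A}$ and the $\Pi$s. Appendix B shows that it contains every sequence with droplet $g$.

On this subspace, $e_\ell\,\omega(T_\ell,T_\ell^\dagger)\,e_\ell=\langle0|\omega(T_g,T_g^\dagger)|0\rangle\,e_\ell$ for every word. Indeed, this holds for $\omega=T^{\dagger b}T^a$ by definition. Any other word is brought to that order by (2.7), which gives
$$e\,\omega_1TT^\dagger\omega_2\,e=e\,\omega_1T^\dagger T\omega_2\,e-(e\,\omega_1e)(e\,\omega_2e),$$
and $T_g$ obeys the same recursion.

Let ${\cal K}_M$ be the part of ${\cal H}_M\cap{\cal H}_n^g$ on which $e_\ell=1$ for all sites. For $v\in{\cal K}_M$, consider the map
$$\Big(\bigotimes_\ell\omega_\ell(T_g,T_g^\dagger)|0\rangle\Big)\otimes v\ \longmapsto\ \prod_\ell\omega_\ell(T_\ell,T_\ell^\dagger)\,v .$$
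It is isometric by the previous paragraph. It is onto because $\Pi_\ell=1$ for each site. We have shown that
$${\cal H}_n^g\cong\bigoplus_M\mathfrak h_g^{\otimes|M|}\otimes{\cal K}_M,\qquad Z_\alpha=\begin{cases}T_g\text{ on the factor }\ell,&\alpha\text{ belongs to the site }\ell,\\ \xi_\alpha\text{ on }{\cal K}_M,&\alpha\text{ is an endpoint.}\end{cases}\tag{2.8}$$

Each $Y$ joins the legs $s$ and $\bar s$, and each site joins a row leg to a column leg. Together they form paths and cycles. Inserting (2.8) into (2.1) gives one term (1.4) for each path and each cycle. Permutations of the $Y$s permute the sectors. Invariance under them imposes cyclicity on closed chains and Bose symmetry on chains of the same kind and length.

The sites cancel from (2.4), leaving
$$\sum_{\text{row endpoints}}\xi_\alpha^m=\sum_{\text{column endpoints}}\xi_\beta^m\qquad(m\ge1).\tag{2.9}$$
On the joint spectrum of the $\xi$s, the points where strings begin therefore agree, with multiplicity, with the points where strings end. This is the Gauss law, and Result 1 is established.

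### 2.4 Validity of the Hamiltonian

Equation (2.8) describes the action of $D$ on vectors, with errors that vanish in norm. Splitting, joining and emission of strings are therefore absent in the limit, even though the number of branes is of order $1/g_s$.

All moments of $D$ converge to those of a bounded operator. Hence spectral measures converge weakly, and so do the matrix elements of $e^{-itD}$ at fixed $t$. We give no rate of convergence. The limit $N\to\infty$ is taken at fixed $n$, and a long string limit is always taken afterwards. In particular, we do not control the scaling $L\sim\sqrt N$ discussed in [1].

## 3. Interpretation

We need two properties of $T_g$, derived in Appendix C. First, $T_g-z$ has no kernel for any $z$. Second, if $g=1$ near $z$, there is a unique *coherent state* with
$$T_g^\dagger|z\rangle=\bar z|z\rangle,\qquad\langle0|z\rangle=1 .\tag{3.1}$$
It depends antiholomorphically on $z$, and
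$$K(z)\equiv\log\langle z|z\rangle=\lim_{r\to\infty}\Big[\frac1\pi\int_{|\zeta|<r}\frac{1-g(\zeta)}{|\zeta-z|^2}\,d^2\zeta-\log r^2\Big].\tag{3.2}$$

### 3.1 Chan-Paton Factors on a Deformed Droplet

Take the background
$$\Psi=\prod_i\det(Z-\eta_i)^{\lceil\nu_iN\rceil},\qquad \nu_i>0,$$
with finitely many distinct $\eta_i$. Put $Q(z)=|z|^2-2\sum_i\nu_i\log|z-\eta_i|$. Among probability measures, the energy
$$I(\rho)=\int Q\,d\rho-\iint\log|z-w|\,d\rho(z)\,d\rho(w)$$
has a unique minimizer. It is $g\,d^2z/\pi$, with $g$ the indicator function of a compact set $\Omega$ that avoids the $\eta_i$ [19].

Place probes at interior points $x_1,\dots,x_p$ of $\Omega$. Following [10], introduce fermions $\chi_a$ in the fundamental of $U(N)$ and define
$$\Phi_c=\Psi\sum_{a,b}c^{a_1\dots a_k}_{b_1\dots b_k}\int d\bar\chi\,d\chi\ e^{\sum_a\bar\chi^a(Z-x_a)\chi_a}\ \chi_{a_1}\bar\chi^{b_1}\otimes\cdots\otimes\chi_{a_k}\bar\chi^{b_k}.\tag{3.3}$$
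The integral is invariant under $U(p_1)\times U(p_2)\times\cdots$, so we take $c$ to be a singlet. By linearity we may also give each leg $\alpha$ a definite position $x(\alpha)$. We allow $c$ to depend on $N$.

By Wick's theorem,
$$\prod_{s=1}^k\big(Z_s-x(s)\big)\,\Phi_c=\pm\Psi\prod_a\det(Z-x_a)\sum_{\sigma\in S_k}{\rm sgn}(\sigma)\,c_\sigma\,\sigma,\tag{3.4}$$
where $c_\sigma$ is the complete contraction of $c$ along $\sigma$. Singlets are spanned by products of Kronecker deltas, so the $c_\sigma$ determine $c$. For $N\ge k$ the permutations are linearly independent. Thus $c\mapsto\Phi_c$ is injective.

The entries of $\Phi_c$ are sums of products of $O(N)$ minors, so property 2 holds. Appendix D shows that $\Phi_c$ has droplet $g$. Normalize it to one. Integration by parts in the fermions gives
$$\big(Z_\alpha-x(\alpha)\big)\Phi_c=\sum_\beta\Theta_\beta,\qquad e_{\alpha\beta}\Theta_\beta=\Theta_\beta .$$
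The contact terms $\Theta_\beta$ describe the joining of two string ends. Their sum is bounded by (2.5), and they are nearly orthogonal by (2.3). Each of them is therefore bounded.

Now pass to the limit and apply $\Pi_{\alpha\beta}$. By (2.8),
$$\big(T_g-x(\alpha)\big)\,\Pi_{\alpha\beta}\Phi_c=\Theta_\beta=|0\rangle\otimes\theta$$
for some vector $\theta$. Contract the site $(\alpha\beta)$ with the coherent state $\langle x(\alpha)|$. By (3.1) the left side gives zero and the right side gives $\theta$. All contact terms vanish, and
$$\big\|(Z_\alpha-x(\alpha))\Phi_c\big\|\longrightarrow0 .\tag{3.5}$$
This is an ordinary limit, uniform in $c$, since the sequence $c$ and the ultrafilter were arbitrary.

Because $T_g-x(\alpha)$ has no kernel, (3.5) makes every leg of $\Phi_c$ an endpoint, with $\xi_\alpha=x(\alpha)$. Different assignments of positions are orthogonal in the limit, being different eigenspaces of normal operators. Within each assignment, orthonormalize the $\Phi_c$ at each $N$. This gives one limiting state for each independent singlet, which proves Result 2.

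Longer strings are obtained by adding sites with $J$, rearranging legs and exciting the sites. This amounts to inserting $\bar\chi^{b}\,Y\omega_1Y\cdots\omega_{L-1}Y\,\chi_a$ for each string in (3.3). The $\omega_l$ are words in $Z$ and $\check Z$, and the derivatives act on the determinants as well. Letters of this kind were used for concentric droplets in [13,14].

The heavy stacks behave differently from the probes. We have
$$\check Z\,\Psi=\sum_i\frac{\lceil\nu_iN\rceil}N\,(Z-\eta_i)^{-1}\Psi .$$
Multiply by a polynomial in $Z$ that equals one at $\eta_i$ and vanishes at the other stacks. This expresses $(Z-\eta_i)^{-1}\Psi$ through words in $Z,\check Z$ acting on $\Psi$, with bounded coefficients. A pair of string ends on a heavy stack is therefore the ordinary site state $(T_g-\eta_i)^{-1}|0\rangle$. The stack has been absorbed into the oscillator.

### 3.2 The Metric

Differentiating (3.2) gives
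$$\bar\partial K=\frac1\pi\int\frac{(1-g(\zeta))\,(\zeta-z)}{|\zeta-z|^4}\,d^2\zeta,\qquad \partial\bar\partial K=\frac1\pi\int\frac{1-g(\zeta)}{|\zeta-z|^4}\,d^2\zeta .\tag{3.6}$$
On the droplet, the LLM metric probed by the $SU(2)$ sector is [11,12]
$$ds^2=-h^{-2}\Big(dt+\tfrac i2V d\bar z-\tfrac i2\bar Vdz\Big)^2+h^2\,dz\,d\bar z+h^{-2}d\varphi^2 .$$
Its functions $V$ and $h^4$ are exactly the two integrals in (3.6). The identification made in [12] therefore holds for every shape and topology. The coherent state action of (1.4) is
$$S=\int dt\sum_l\Big[\tfrac i2\big(V\dot{\bar z}_l-\bar V\dot z_l\big)-\lambda|z_l-z_{l+1}|^2\Big],$$
the lattice form of the fast string action [12,13].

As an example, take one stack of $\nu N$ giants at $\eta$, with $|\eta|+\sqrt\nu<\sqrt{1+\nu}$. The droplet is the disc $|z|^2\le1+\nu$ with the disc $|z-\eta|^2<\nu$ removed [20]. Equation (3.2) gives
$$\langle z|z\rangle^{-1}=\big(1+\nu-|z|^2\big)\Big(1-\frac{\nu}{|z-\eta|^2}\Big).$$
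At $\eta=0$ this agrees with the annulus computed in [13].

### 3.3 Energy of a Stretched String

Fix numerical endpoints $\xi,\xi'$. Write $H=\lambda\sum_jB_jB_j^\dagger$, where $B_j=T_j-T_{j+1}$ for $0\le j<L$. The $B_j$ commute with each other.

The commutator in (1.2) gives $\|(T-z)v\|\ge\|(T-z)^\dagger v\|$. If $(T-z)^\dagger$ is bounded below, then so is $T-z$, and $T-z$ is invertible. Hence $\bar z$ is an approximate eigenvalue of $T^\dagger$ precisely when $z\in\Omega$. Products of approximate eigenvectors show that $E_L$ is at most the minimum in (1.5).

For the reverse inequality, pass to the space of bounded sequences of vectors, as in section 2.2. Spectra and operator identities are unchanged, and approximate eigenvectors become eigenvectors [21]. The ground space $G=\ker(H-E_L)$ is then nonzero. We adapt the usual proof that the norm of a hyponormal operator equals its spectral radius [18].

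For a unit vector $v\in G$, put $v_j=B_j^\dagger v$, so that $\lambda\sum_j\|v_j\|^2=E_L$. Using $B_i^\dagger v_j=B_j^\dagger v_i$ and $[T_l^\dagger,T_l]=e_l$, we find
$$
\begin{aligned}
E_L^2=\|Hv\|^2&=\lambda^2\sum_{i,j}\big\langle v_i,\big(B_jB_i^\dagger+[B_i^\dagger,B_j]\big)v_j\big\rangle\\
&=\lambda\sum_j\langle v_j,Hv_j\rangle+\lambda^2\sum_{l=1}^{L-1}\|e_l(v_l-v_{l-1})\|^2\\
&\ge\lambda E_L\sum_j\|v_j\|^2=E_L^2 .
\end{aligned}
$$
Equality must hold, so every $v_j$ lies in $G$. Thus the commuting operators $B_j^\dagger$ preserve $G$.

Commuting bounded operators on a nonzero Hilbert space have a joint approximate eigenvalue [21]. Call it $(\bar b_0,\dots,\bar b_{L-1})$ for the $B_j^\dagger$ on $G$. Then $E_L=\lambda\sum_j|b_j|^2$. Put $z_l=\xi-\sum_{j<l}b_j$. Since $T_l=\xi-\sum_{j<l}B_j$, we have $z_L=\xi'$, and $\bar z_l$ is an approximate eigenvalue of $T_l^\dagger$ for $0<l<L$. These $z_l$ lie in $\Omega$, which proves (1.5).

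For the long string limit, equally spaced points on a shortest path give $LE_L\le\lambda d_\Omega^2$. Conversely, suppose $LE_L$ is bounded along a subsequence. The minimizing polygons have length at most $(LE_L/\lambda)^{1/2}$, and their steps tend to zero. A further subsequence converges to a path in $\Omega$. Length is lower semicontinuous, so $\liminf LE_L\ge\lambda d_\Omega^2$. This completes Result 3.

When the straight segment lies in the droplet, (1.5) equals $\lambda|\xi-\xi'|^2/L$. This is the disc result of [9], and the first correction in the classical energy $\sqrt{L^2+2\lambda|\xi-\xi'|^2}$ of [15]. When the segment meets a hole, a long string goes around it. For giants at $\pm x$ on the annulus $\nu\le|z|^2\le1+\nu$, with $x>0$,
$$E_2=2\lambda(x^2+\nu),\qquad \lim_{L\to\infty}LE_L=4\lambda\Big(\sqrt{x^2-\nu}+\sqrt\nu\,\arcsin\frac{\sqrt\nu}{x}\Big)^2 .$$
The first value can be checked directly: $H=2\lambda(x^2+TT^\dagger)$, and on the annulus $TT^\dagger$ has eigenvalues $\nu$ and $1+\nu$ [13]. If the droplet has two smooth components a distance $\delta$ apart, with one giant in each, (1.5) gives $E_L\to\lambda\delta^2$.

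### 3.4 The Probe Limit and the Physical Basis

Finally we return to the setting of [1]. The operator $N^2\,{\rm tr}(Z\check Z)$ counts the $Z$s. On sequences with $o(N^2)$ of them, every site therefore has $eTT^\dagger e=0$, that is $T^\dagger e=0$. Together with (2.7) this makes $T=a^\dagger$ a Cuntz oscillator, with $T^\dagger T=1$.

Let $\Phi$ be the tensor multiplying $k$ string words in a restricted Schur polynomial. Suppose the diagram has a fixed number of columns, each of length $b_0+O(1)$, and $b_0/N$ has a nonzero limit. Moving $\check Z$ to the right shows that $NZ_\alpha^\dagger Z_\alpha-N$ is the sum of the transpositions of the index $\alpha$ with the corresponding index of each $Z$. Up to at most $k-1$ exchanges of legs, this is a Jucys-Murphy element. Its eigenvalue is the content of the labelled box, $-b_0+O(1)$.

In the limit, $Z_\alpha^\dagger Z_\alpha\Phi=(1-b_0/N)\Phi$. Since sites have $T^\dagger T=1$, every leg is an endpoint, and $\xi_\alpha=\sqrt{1-b_0/N}\,U_\alpha$ with $U_\alpha$ unitary. The boundary term in (1.4) is
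$$\lambda\,a^\dagger a-\lambda\sqrt{1-\frac{b_0}N}\,\big(U_\alpha a+U_\alpha^\dagger a^\dagger\big)+\lambda\Big(1-\frac{b_0}N\Big).$$
The last three terms are the hop off, hop on and kissing interactions of [1]. The hopping matrices of that paper are, by their definition, matrix elements of the $U_\alpha$.

Those matrices depend on the order in which the strings are attached, and [1] asked for a basis without this dependence. The $\xi_\alpha$ commute, and relabelling the strings only permutes them. Their joint spectral representation is therefore such a basis, on any droplet. We have not computed its overlap with the restricted Schur polynomials.

## 4. Discussion

We have extended the one-loop open string Hamiltonian from finitely many giants to order $N$ of them. All of the back reaction is accounted for by replacing $a^\dagger$ with $T_g$. The decomposition into strings, their decoupling and the Gauss law follow from the relations (2.2)–(2.5). The droplet appears as the spectrum of the oscillator, the metric comes from its coherent states, and stretched strings measure distance within the droplet.

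Several questions remain. We have fixed the endpoint spectrum for the operators of sections 3.1 and 3.4. For other operators Result 1 gives the form of the Hamiltonian, but the spectrum of the $\xi_\alpha$ must be found separately. The recoil of the probes [7,8] is a $1/N$ effect that our limit does not resolve. At higher loops it is natural to conjecture that long strings have energy $\sqrt{L^2+2\lambda d_\Omega^2}$. We have established only the term of first order in $\lambda$.

*Guide to the appendices.* Appendix A proves the finite $N$ relations. Appendix B connects the eigenvalue distribution to ${\cal H}_n^g$. Appendix C constructs the coherent states, and Appendix D verifies property 3 for the operators (3.3).

## Appendix A. Hopping Identities

Let $E^{(s)}_{ij}$ be a matrix unit in the $s$th factor, so that $Z_s=\sum Z_{ij}E^{(s)}_{ij}$ and $Z_s^\dagger=\sum\check Z_{ij}E^{(s)}_{ij}$. For different legs, the commutators in (2.2) follow at once from $[\check Z_{ij},Z_{kl}]=\delta_{il}\delta_{jk}/N$. For a single row leg,
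$$[Z_s^\dagger,Z_s]=1+\frac1N\sum_{ij}E^{(s)}_{ij}{\cal G}_{ij},\qquad {\cal G}_{ij}=\sum_k\Big(Z_{kj}\frac\partial{\partial Z_{ki}}-Z_{ik}\frac\partial{\partial Z_{jk}}\Big).$$
The operator ${\cal G}_{ij}$ generates $\delta Z=[Z,E_{ji}]$. Covariance gives ${\cal G}_{ij}\Phi=\sum_t[\Phi,E^{(t)}_{ji}]$, so
$$\sum_{ij}E^{(s)}_{ij}{\cal G}_{ij}\Phi=\Big(N\sum_te_{s\bar t}-N-\sum_{t\ne s}P_{st}\Big)\Phi .$$
This is the last relation in (2.2). Column legs follow by transposition.

The first two relations in (2.3) say that left and right multiplication agree on a Kronecker delta. The third follows from $e_{\alpha\gamma}e_{\alpha\beta}e_{\alpha\gamma}=e_{\alpha\gamma}/N^2$, valid when both projectors are nonzero.

Covariance extends to $GL(N,\mathbb C)$ because $\Phi$ is holomorphic. Taking $u=e^{tZ^m}$, which commutes with $Z$, and differentiating at $t=0$ gives (2.4).

For (2.5), note that $NZ_sZ_s^\dagger=\sum E^{(s)}_{ij}{\cal L}_{ij}$, where the ${\cal L}_{ij}=\sum_kZ_{ik}\,\partial/\partial Z_{jk}$ generate $gl(N)$ on $V_R$. The summands of $V_R\otimes\bar{\mathbb C}^N$ are obtained by lowering one row length $R_i$ by one. With the quadratic Casimir $C(R)=\sum_jR_j(R_j+N+1-2j)$, the eigenvalue on such a summand $R'$ is
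$$\tfrac12\big(C(R)+N-C(R')\big)=R_i+N-i\ \le\ q+N-1 .$$
This bounds $Z_s^\dagger$. Multiplication by $Z$ adds one box and differentiation removes one. The bound for $Z_s$ follows by taking the adjoint, with $q+1$ in place of $q$.

## Appendix B. From Eigenvalues to Traces

Let $\Phi$ be normalized, with properties 2 and 3. Write $\mathbb E$ for the average with weight $|\Phi|^2$ times the Gaussian. Put
$$X=N^{-1}{\rm Tr}(Z^{*b}Z^a),\qquad \tau=\langle0|T_g^{\dagger b}T_g^a|0\rangle .$$
The tensor ${\rm tr}(\check Z^bZ^a)\Phi$ is the orthogonal projection of $X\Phi$ onto holomorphic tensors. It is therefore enough to show that $\mathbb E|X-\tau|^2\to0$.

By the Cauchy-Schwarz inequality,
$$\mathbb E|X|^4\le N^{-4}\,\|\Phi\otimes Z^a\otimes Z^a\otimes Z^b\otimes Z^b\|^2,$$
which is bounded by (2.5). So we need only prove that $X\to\tau$ in probability.

*The eigenvalues are bounded.* Applying (2.5) $N$ times gives
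$$\mathbb E\sum_i|z_i|^{2N}\le\|\Phi\otimes Z^N\|^2\le N(2+\kappa+o(1))^N .$$
Hence $\max|z_i|^2\le\kappa+3$ with probability tending to one. We restrict to this event.

*The Gaussian mean.* Write $Z=u(\Lambda+S)u^*$, with $\Lambda$ diagonal and $S$ strictly upper triangular. In the Gaussian measure, the entries of $S$ are independent of $\Lambda$ and of each other, with variance $1/N$. We integrate them out one column at a time, following Chalker and Mehlig [22]. Large $N$ limits of such triangular matrices are studied in [23].

Let $Z_{[m]}$ be the upper left $m\times m$ block of $\Lambda+S$, and set
$$t_m=N^{-1}{\rm Tr}\big[(\bar w-Z_{[m]}^*)^{-1}(z-Z_{[m]})^{-1}\big],$$
regarded as a power series in $1/z$ and $1/\bar w$. The last column of $(z-Z_{[m]})^{-1}$ is $\big((z-Z_{[m-1]})^{-1}v,\,1\big)/(z-z_m)$, where $v$ is the $m$th column of $S$. Averaging over $v$ replaces $t_m$ by
$$t_{m-1}+\frac{1+t_{m-1}}{N(z-z_m)(\bar w-\bar z_m)} .$$
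The full Gaussian average is therefore
$$1+\langle t_N\rangle_S=\prod_{i=1}^N\Big(1+\frac1{N(z-z_i)(\bar w-\bar z_i)}\Big).$$
By property 3, each coefficient tends in probability to the corresponding coefficient of the exponential in (1.2). Thus $\langle X\rangle_S\to\tau$.

*The weight $|\Phi|^2$ does not spoil concentration.* Apply covariance with $u={\rm diag}(t,t^2,\dots,t^N)$. The entry $S_{ij}$ scales as $t^{i-j}$, with $i-j\le-1$. An entry of $\Phi$ scales with a power of absolute value less than $nN$. Each entry of $\Phi(\Lambda+S)$ is therefore a polynomial of degree at most $nN$ in $S$, although its degree in $Z$ can be of order $N^2$.

A polynomial $F$ of degree $d$ in Gaussian variables obeys $\|F\|_4\le3^{d/2}\|F\|_2$ [24]. So $f=|\Phi(\Lambda+S)|^2$ obeys $\|f\|_2\le3^{nN}\|f\|_1$ at fixed $\Lambda$. By Cauchy-Schwarz, an event of Gaussian probability $\epsilon$ has conditional probability at most $3^{nN}\sqrt\epsilon$ under $\mathbb E$.

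For large $C$, the Gaussian probability that $\|S\|>C$ is at most $e^{-cC^2N}$, with $c>0$ a numerical constant. Choose $C$ with $cC^2>2n\log3$. On the set $\|S\|\le C$, the function $X$ has Lipschitz constant $O(N^{-1/2})$ in the Hilbert-Schmidt norm. Extend it from this set with a Lipschitz constant of the same order, which changes its mean by $o(1)$. Gaussian concentration [24] then bounds the probability of $\|S\|\le C$ and $|X-\langle X\rangle_S|>\delta$ by $e^{-c_\delta N^2}$.

Both exceptional events remain negligible after weighting. Hence $X\to\tau$ in probability, and $\Phi\in{\cal H}_n^g$.

## Appendix C. Coherent States

Put $A=T_g-z$, so that $\|Av\|^2=\|A^\dagger v\|^2+|\langle0|v\rangle|^2$. If $Av=0$, then also $A^\dagger v=0$ and $\langle0|v\rangle=0$. Such a $v$ is orthogonal to every word acting on $|0\rangle$, so $v=0$. The same identity now shows that a vector in $\ker A^\dagger$ is determined by its overlap with $|0\rangle$.

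Use (1.3) with $F=A^\dagger(AA^\dagger)^{m-1}$ and $G=A$:
$${\rm Tr}\big[(A^\dagger A)^m-(AA^\dagger)^m\big]=\frac m\pi\int|\zeta-z|^{2m-2}\,g\,d^2\zeta .$$
Now expand $\log\det[(A^\dagger A+t)(AA^\dagger+t)^{-1}]$ at large $t$. The two operators differ by $|0\rangle\langle0|$, so
$$1+\langle0|(AA^\dagger+t)^{-1}|0\rangle=\Big(1-\langle0|(A^\dagger A+t)^{-1}|0\rangle\Big)^{-1}=\exp\int\frac{g\,d^2\zeta}{\pi(|\zeta-z|^2+t)} .\tag{C.1}$$
By analyticity this holds for all $t$ off the half-line $t\le0$.

Suppose $g=1$ on $|\zeta-z|<\epsilon$. The right side of (C.1) is then $(1+\epsilon^2/t)e^{\phi(t)}$, where $\phi(t)$ is the integral over $|\zeta-z|>\epsilon$ and is analytic off $(-\infty,-\epsilon^2]$. The residue at $t=0$ shows that the projection of $|0\rangle$ onto $\ker A^\dagger$ has squared norm $\epsilon^2e^{\phi(0)}>0$. This gives the state (3.1), with $K=-\log\epsilon^2-\phi(0)$. Writing $g=1-(1-g)$ gives (3.2).

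Equation (C.1) also shows that the spectral projectors of $AA^\dagger$ and $A^\dagger A$ for the interval $(0,\epsilon^2)$ annihilate $|0\rangle$. The two operators generate the same subspace from $|0\rangle$ and agree on its complement, so the two projectors are equal. Since $A\,f(A^\dagger A)=f(AA^\dagger)A$, this common projector commutes with $A$ and $A^\dagger$. It vanishes because $|0\rangle$ is cyclic.

Thus $A^\dagger A\ge\epsilon^2$, and $A^\dagger$ has a bounded right inverse $W$. For $z'$ near $z$, the state $|z'\rangle$ is proportional to $(1-(\bar z'-\bar z)W)^{-1}|z\rangle$. With the normalization (3.1), it is antiholomorphic in $z'$.

## Appendix D. Droplet of the Determinant Operators

Take $|c|=1$ in (3.3), and let $C$ denote constants independent of $N$ and $c$. The eigenvalues have unnormalized density
$$\prod_{i<j}|z_i-z_j|^2\ e^{-N\sum_i|z_i|^2}\ \big\langle|\Phi_c(\Lambda+S)|^2\big\rangle_S .\tag{D.1}$$
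We apply the standard Coulomb gas estimate [19,25] to it. Let $\rho$ be the minimizer of $I$.

By (2.5) and (3.4), $\|\Phi_c\|\ge C^{-1}\|\Psi\prod_a\det(Z-x_a)\|$ for large $N$. Jensen's inequality with respect to $\rho^{\otimes N}$ then shows that the total integral of (D.1) is at least $e^{-N^2I(\rho)-CN}$.

Each entry of $\Phi_c/\Psi$ is a bounded combination of products of $p$ minors, one from each $Z-x_a$. By Hadamard's inequality, the squared modulus of such a minor is at most $\prod_i(1+|z_i-x_a|^2+\sum_j|S_{ij}|^2)$. The rows of $S$ are independent and their norms have bounded moments. Hence (D.1) is at most
$$C^N\,e^{-\sum_{i\ne j}\mathsf k(z_i,z_j)}\prod_ie^{-Q(z_i)}(1+|z_i|^2)^C,\qquad \mathsf k(z,w)=\tfrac12\big(Q(z)+Q(w)\big)-\log|z-w| .$$
The last product integrates to $e^{O(N)}$.

The kernel $\mathsf k$ is lower semicontinuous, bounded below, and grows at infinity. For the empirical measure $\rho_N$ and any cutoff $m$,
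$$\sum_{i\ne j}\mathsf k(z_i,z_j)\ge N^2\iint\min(\mathsf k,m)\,d\rho_N\,d\rho_N-Nm .$$
Outside a given open weak neighborhood of $\rho$, the infimum of the truncated energy increases to the infimum of $I$ as $m\to\infty$. The latter exceeds $I(\rho)$, because $I$ has compact sublevel sets and a unique minimizer. For some $\delta>0$, such configurations therefore contribute at most $e^{-N^2(I(\rho)+\delta)+CN}$. Their probability tends to zero, so $\Phi_c$ has droplet $g$.
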